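\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Axially Symmetric Navier-Stokes Equations with\\ Logarithmically Enhanced Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three dimensional Navier-Stokes equations become globally regular if the dissipation is strengthened by a definite power. Lions' hyperviscosity $(-\Delta)^\beta$ suffices for $\beta\ge\frac54$, and Ladyzhenskaya's viscosity $1+\|\nabla v\|_{L^2}^\sigma$ suffices for $\sigma\ge\frac12$. We show that for axially symmetric flows, with swirl of any size, no such threshold power exists. Adding the term $-\kappa|\partial_z|^{2\beta}v^z$ to the equation of the axial velocity alone gives global smooth solutions for every $\beta>1$ and $\kappa>0$, and a logarithmic gain over two derivatives is already enough. We also prove global regularity for Ladyzhenskaya's equations for every $\sigma>0$, and more generally for any viscosity which grows faster than $(\ln\|\nabla v\|_{L^2})^{\frac54}$. No smallness of the data and no modulus of continuity of $rv^\theta$ is assumed.
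\end{abstract}

\section{Introduction}

The energy of a 3D incompressible Navier-Stokes flow is a supercritical quantity. Two classical ways of repairing this date from the 1960's. Lions \cite{Li} used the dissipation $(-\Delta)^\beta$ and obtained global regularity for $\beta\ge\frac54$. Ladyzhenskaya \cite{La1} proposed, among other models, a viscosity of the form $1+\|\nabla v\|_{L^2}^\sigma$. She took $\sigma=2$, and the usual enstrophy estimate closes exactly when $\sigma\ge\frac12$. The values $\frac54$ and $\frac12$ are those at which the energy becomes critical. How little extra dissipation is really needed is a long-standing question.

Axial symmetry does not improve the scaling of the energy at the axis. To our knowledge, no global regularity theorem for arbitrary axially symmetric data with swirl was available at any fixed power below these thresholds.

The aim of this article is to show that, for axially symmetric flows, a logarithm of extra dissipation is enough. We study the two systems
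\begin{equation}\label{HNS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v-(\M v^z)e_z,\qquad \nabla\cdot v=0,
\end{equation}
and
\begin{equation}\label{LNS}
\partial_tv+v\cdot\nabla v+\nabla p=\Phi(\|\nabla v\|_{L^2})\Delta v,\qquad \nabla\cdot v=0,
\end{equation}
in $\mathbb R^3$. In \eqref{HNS} the hyperviscosity acts on one component and in one direction:
$$\M=-\partial_z^2G^2,\qquad G=g(|\partial_z|).$$
Here $g:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing and polynomially bounded. In \eqref{LNS} the function $\Phi:[0,\infty)\to[1,\infty)$ is locally Lipschitz.

In the time variable $\int_0^t\Phi\,ds$, system \eqref{LNS} has viscosity one and its nonlinear term is multiplied by $1/\Phi$. Equations of that form are known as globally modified Navier-Stokes equations \cite{CRK}. So both problems are special cases of
\begin{equation}\label{U}
\partial_tv+a(t)\,v\cdot\nabla v+\nabla p=\Delta v-(\M v^z)e_z,\qquad \nabla\cdot v=0,\qquad 0<a\le1,
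\end{equation}
with either $a=1$, or $\M=0$ and $a=1/\Phi(\|\nabla v\|_{L^2})$.

To state the results, we use cylindrical coordinates $(r,\theta,z)$ and their basis $e_r,e_\theta,e_z$. An axially symmetric field is
$$v=b+v^\theta e_\theta,\qquad b=v^re_r+v^ze_z,$$
with components independent of $\theta$. For such fields \eqref{U} reads
\begin{equation}\label{ANS}
\begin{cases}
\partial_tv^r+a\big(b\cdot\nabla v^r-\frac{(v^\theta)^2}{r}\big)+\partial_rp=(\Delta-\frac1{r^2})v^r,\\[1mm]
\partial_tv^\theta+a\big(b\cdot\nabla v^\theta+\frac{v^rv^\theta}{r}\big)=(\Delta-\frac1{r^2})v^\theta,\\[1mm]
\partial_tv^z+a\,b\cdot\nabla v^z+\partial_zp=\Delta v^z-\M v^z,\\[1mm]
\partial_rv^r+\frac{v^r}{r}+\partial_zv^z=0.
\end{cases}
\end{equation}
Since $\M\ge0$, we have the energy inequality
\begin{equation}\label{EN}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2ds\le\|v_0\|_{L^2}^2.
\end{equation}
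The circulation $\Gamma=rv^\theta$ solves
$$\partial_t\Gamma+a\,b\cdot\nabla\Gamma=\Big(\Delta-\frac2r\partial_r\Big)\Gamma .$$
This is the usual equation with the divergence-free drift $ab$. Hence the usual maximum principle holds (see \cite{CL}):
\begin{equation}\label{MP}
\|\Gamma(t)\|_{L^\infty}\le\|\Gamma_0\|_{L^\infty}.
\end{equation}

\begin{defn}
We call $v_0$ \emph{admissible} if it is axially symmetric and divergence-free, $v_0\in H^1(\mathbb R^3)$, and $\Gamma_0=rv_0^\theta\in L^\infty$. A \emph{strong solution} on $[0,T)$ is a solution in $C([0,T);H^1)\cap L^2_{loc}([0,T);H^2)$.
\end{defn}

Here is the first result.

\begin{thm}\label{thm1}
There is an absolute constant $C_*>0$ with the following property. Let $v_0$ be admissible and suppose that
\begin{equation}\label{C1}
\liminf_{k\to\infty}\frac{g(k)}{(\ln k)^3}>C_*\|\Gamma_0\|_{L^\infty}^2.
\end{equation}
Then \eqref{HNS} has a unique global strong solution. It is smooth in $x$ for $t>0$, and $\sup_{t\ge0}\|v(t)\|_{H^1}<\infty$.
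\end{thm}

If the limit in \eqref{C1} is infinite, there is no restriction on the data. In particular:

\begin{cor}\label{cor}
Let $\kappa>0$, and let either
$$\M=\kappa|\partial_z|^{2\beta}\ \ \text{with }\beta>1,\qquad\text{or}\qquad \M=\kappa|\partial_z|^2\ln^q(e+|\partial_z|)\ \ \text{with }q>6.$$
Then \eqref{HNS} is globally regular for all admissible data.
\end{cor}

The proof builds on an idea of Lei and Zhang \cite{LZ}. Write the vorticity as $\omega=\omega^re_r+\omega^\theta e_\theta+\omega^ze_z$, where
$$\omega^r=-\partial_zv^\theta,\qquad \omega^\theta=\partial_zv^r-\partial_rv^z,\qquad \omega^z=\frac1r\partial_r\Gamma,$$
and set
$$J=\frac{\omega^r}{r},\qquad \Omega=\frac{\omega^\theta}{r},\qquad U=\frac{v^r}{r}.$$
The unknown $J$ is due to Chen, Fang and Zhang \cite{CFZ}. From \eqref{ANS} one finds
\begin{equation}\label{JO}
\begin{cases}
\partial_tJ+a\,b\cdot\nabla J=\big(\Delta+\frac2r\partial_r\big)J+a(\omega^r\partial_r+\omega^z\partial_z)U,\\[1mm]
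\partial_t\Omega+a\,b\cdot\nabla\Omega=\big(\Delta+\frac2r\partial_r\big)\Omega-2a\frac{v^\theta}{r}J+\M\frac{\partial_rv^z}{r}.
\end{cases}
\end{equation}
Lei and Zhang saw that the two stretching terms in \eqref{JO} are critical. They closed the energy estimate under a Form Boundedness Condition (FBC) on $v^\theta$, in which one of the two constants may be large provided the other is small. For the Navier-Stokes equations this condition is a hypothesis on the solution.

We add two observations. First, every solution satisfies an FBC whose constants are controlled by $\|\Gamma_0\|_{L^\infty}$ and $\ln\|\nabla v(t)\|_{L^2}$. Second, the last term in \eqref{JO} has a good sign, and it controls precisely those derivatives of $U$ which are needed to bound the stretching of $J$. A logarithmic gain in that single coupling then closes the system.

Our second goal is the whole supercritical range of Ladyzhenskaya's model.

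\begin{thm}\label{thm2}
There is an absolute constant $C_*>0$ with the following property. Let $v_0$ be admissible and suppose that
\begin{equation}\label{C2}
\liminf_{s\to\infty}\frac{\Phi(s)}{(\ln s)^{5/4}}>C_*\|\Gamma_0\|_{L^\infty}.
\end{equation}
Then \eqref{LNS} has a unique global strong solution. It is smooth in $x$ for $t>0$, and $\sup_{t\ge0}\|v(t)\|_{H^1}<\infty$. In particular this holds for all admissible data if $\Phi(s)\ge\kappa s^\sigma$ for large $s$, with any $\kappa>0$ and $\sigma>0$.
\end{thm}

The difficulty here is that the viscosity follows the current value of the enstrophy, and may drop at times when $J$ and $\Omega$ are large. We deal with this by restarting the estimate at the last time the enstrophy crosses a given level.

We now recall some related work. For general data, Tao \cite{T} and Barbato, Morandin and Romito \cite{BMR} lowered Lions' threshold by logarithms. Yang, Jiu and Wu \cite{YJW} removed some directions from the dissipation while keeping the order $\frac54$. Colombo and Haffter \cite{CH} reached $\beta=\frac54-\varepsilon$, with $\varepsilon$ depending on the size of the data. Theorem \ref{thm1} is a statement in the spirit of \cite{T}, placed at the order of the Laplacian instead of the order $\frac54$.

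Axially symmetric Navier-Stokes flows without swirl are regular by Ladyzhenskaya \cite{La2} and by Ukhovskii and Yudovich \cite{UY}. With swirl the large data problem is open. Blow-up is excluded under Type I bounds \cite{CSTY,KNSS}, and under a one-sided Type I bound on $v^r$ \cite{Z}. Regularity also follows from $|\Gamma|\lesssim|\ln r|^{-k}$ near the axis. This was proved for $k=2$ in \cite{LZ}, for $k=\frac32$ by Wei \cite{W}, and for $k=\frac54$ with a small constant by Palasek \cite{P}; see also Zhou \cite{Zh}. We borrow from \cite{W} the use of a truncated Hardy inequality and of an unevenly weighted energy. We borrow from \cite{P} the trace inequality \eqref{TR}, which is responsible for the exponent $\frac54$ in \eqref{C2}. The closest earlier result with arbitrary swirl is that of Hou, Liu and Wang \cite{HLW}. They keep the dissipation and strengthen the convection term by a definite factor.

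Our results do not cover the Navier-Stokes equations themselves. Nor do they cover $(-\Delta)^\beta$ acting on all three components, or Ladyzhenskaya's local power law stress. In the last two cases \eqref{MP} is not available.

The paper is arranged as follows. Section 2 contains the lemmas and the proof of Corollary \ref{cor}. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{Notations and Lemmas}

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^3)$, so that $dx=2\pi r\,drdz$ on axially symmetric functions. The letter $C$ denotes absolute constants, and $C'$ denotes constants which may depend on the data and on the number $m$ below. We put
$$Y(t)=\|\nabla v(t)\|=\|\omega(t)\|,\qquad \LL=\partial_r^2+\frac3r\partial_r,$$
so that $\Delta+\frac2r\partial_r=\LL+\partial_z^2$. For axially symmetric $f\in H^2$, integration by parts gives
\begin{equation}\label{IBP}
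\int f\,\LL f\,dx=-\|\partial_rf\|^2-2\pi\int_{\mathbb R}f(0,z)^2dz\le-\|\partial_rf\|^2.
\end{equation}
We will also use the pointwise bounds
\begin{equation}\label{PW}
\Big|\frac{v^\theta}{r}\Big|\le|\nabla v|,\qquad J^2+\Omega^2\le|\nabla\omega|^2,\qquad \Big|\frac{\partial_rU}{r}\Big|\le|\nabla^2U|.
\end{equation}

The local theory of \eqref{U} is the same as for the Navier-Stokes equations. Indeed, the linear part is a symmetric Fourier multiplier on divergence-free fields which dominates $-\Delta$, and $a$ is a bounded, locally Lipschitz function of $Y$. Thus admissible data generate a unique strong solution on a maximal interval $[0,T_*)$. It is axially symmetric, it belongs to $C^1((0,T_*);H^k)$ for every $k$, and $Y$ is unbounded if $T_*<\infty$.

With $x'=(x_1,x_2)$, we have
$$U=-\int_0^1s\,(\partial_zv^z)(sx',z)\,ds,\qquad \frac{v^\theta}{r}=\int_0^1s\,\omega^z(sx',z)\,ds,$$
and the analogous formulas for $J$ and $\Omega$. By Minkowski's inequality, these four functions lie in every $H^k$ for $0<t<T_*$. This justifies the computations below.

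The first two estimates in the next lemma are from Hou, Lei and Li \cite{HLL} and Lei \cite{L}; see also \cite[Lemma 2.1]{LZ}. The third is from \cite{P}.

\begin{lem}\label{lemU}
For an axially symmetric divergence-free field lying in every $H^k$,
\begin{equation}\label{BS}
\|\nabla U\|\le C\|\Omega\|,\qquad \|\nabla^2U\|\le C\|\partial_z\Omega\|,
\end{equation}
and
\begin{equation}\label{TR}
\sup_{r\ge0}\int_{\mathbb R}|\partial_zU(r,z)|^2dz\le C\|\partial_z\Omega\|^2.
\end{equation}
\end{lem}

We recall the short proof of \eqref{TR}. Let $(\xi,k)$ be dual to $(x',z)$. Since $\int_{\mathbb R^2}k^2(|\xi|^2+k^2)^{-2}d\xi=\pi$, the Cauchy-Schwarz inequality gives
$$\Big(\int|k\widehat U(\xi,k)|\,d\xi\Big)^2\le\pi\int|\widehat{\Delta U}(\xi,k)|^2d\xi .$$
Now integrate in $k$ and use \eqref{BS}.

The following lemma is the FBC which every solution obeys.

\begin{lem}\label{lemFBC}
Let $m>0$, $|\Gamma|\le m$ and $\|\nabla v\|\le K$. Put
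\begin{equation}\label{dN}
\delta=K^{-4},\qquad N=\ln\frac1\delta=4\ln K.
\end{equation}
If $K\ge K_0(m)$, then for all axially symmetric $f\in H^1$,
\begin{align}
\int\frac{|v^\theta|}{r}f^2dx&\le C_1mN^2\Big(\|\nabla f\|^2+\int_{r\ge\frac12}f^2dx\Big),\label{F1}\\
\int_{r\ge\delta}|v^\theta|^2f^2dx&\le Cm^2N^2\Big(\|\partial_rf\|^2+\int_{r\ge\frac12}f^2dx\Big),\label{F2}
\end{align}
where $C_1$ is an absolute constant. Moreover, for all scalar or vector valued $f\in H^1$,
\begin{equation}\label{F3}
\int_{r\le\delta}|v^\theta|^2|f|^2dx\le CK^{-1}\|\nabla f\|^2.
\end{equation}
\end{lem}

\begin{proof}
Let
$$h(z)=\int_0^\infty|\partial_rf|^2r\,dr+\int_{1/2}^\infty f^2r\,dr.$$
We have $f(1,z)^2\le Ch(z)$, and $|f(r,z)-f(1,z)|^2\le|\ln r|\,h(z)$ for $r\le1$. Hence $f(r,z)^2\le C(1+|\ln r|)h(z)$ for $r\le1$. It follows that
\begin{equation}\label{H}
\int_{r\ge\delta}\frac{f^2}{r^2}dx\le CN^2\int h\,dz,\qquad \int_{r\le\delta}f^2dx\le C\delta^2N\int h\,dz.
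\end{equation}
Since $|v^\theta|\le m/r$, the first of these inequalities gives \eqref{F2}, and it also gives the part of \eqref{F1} where $r\ge\delta$.

On $r\le\delta$ we use \eqref{PW}, the Sobolev inequality and the second inequality in \eqref{H}:
$$\int_{r\le\delta}\frac{|v^\theta|}{r}f^2dx\le K\|f\|_{L^2(r\le\delta)}^{\frac12}\|f\|_{L^6}^{\frac32}\le CK^{-1}N^{\frac14}\Big(\|\nabla f\|^2+\int_{r\ge\frac12}f^2dx\Big).$$
For large $K$ we have $K^{-1}N^{1/4}\le mN^2$, and \eqref{F1} follows.

Finally, $|v^\theta|^3=r|\Gamma|\,|v^\theta/r|^2$. Therefore
$$\|v^\theta\|_{L^3(r\le\delta)}^2\le(m\delta K^2)^{\frac23}\le K^{-1}\qquad\text{if }K\ge m^2.$$
The H\"older and Sobolev inequalities give \eqref{F3}.
\end{proof}

Next we compute the contribution of the hyperviscosity. Denote
$$\D=\Big\|G\frac{\partial_rU}{r}\Big\|^2+\|G\partial_r\partial_zU\|^2.$$

\begin{lem}\label{lemD}
We have $\displaystyle\int\Omega\,\M\frac{\partial_rv^z}{r}\,dx\le-\D$.
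\end{lem}

\begin{proof}
Let $Z=\partial_rv^z/r$, so that $\Omega=\partial_zU-Z$. Incompressibility gives $\partial_zv^z=-2U-r\partial_rU$. Consequently
$$\partial_zZ=-\LL U,\qquad \partial_z\Omega=\partial_z^2U+\LL U.$$
The operator $G$ acts only in $z$, so it commutes with $\LL$. With $\varphi=G\partial_zU$, we obtain
$$\int\Omega\,\M Z\,dx=-\int G(\partial_z^2U+\LL U)\,G\LL U\,dx=-\|\LL GU\|^2+\int\varphi\,\LL\varphi\,dx.$$
By \eqref{IBP} the last integral is at most $-\|G\partial_r\partial_zU\|^2$.

For the other term, put $w=G\partial_rU/r$. Then $\LL GU=r\partial_rw+4w$ and $\int w\,r\partial_rw\,dx=-\|w\|^2$. Thus
$$\|\LL GU\|^2=\|r\partial_rw\|^2+8\|w\|^2\ge\|w\|^2.\qedhere$$
\end{proof}

We can now combine the two equations in \eqref{JO}.

\begin{lem}\label{lemE}
Let $m>0$, $m\ge\|\Gamma_0\|_{L^\infty}$ and $K\ge K_0(m)$. Suppose that $Y\le K$ and $a\le\bar a$ on a time interval in $(0,T_*)$, where $\bar a$ is a constant. Define
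$$\lambda=4C_1^2\bar a^2m^2N^4,\qquad \mathcal E=\|\Omega\|^2+\lambda\|J\|^2.$$
Then, on this interval,
\begin{equation}\label{E}
\frac{d\mathcal E}{dt}+\|\nabla\Omega\|^2+2\D\le\lambda\bar a^2\|v^\theta\nabla U\|^2+4(1+\lambda)Y^2.
\end{equation}
\end{lem}

\begin{proof}
Since $\omega^re_r+\omega^ze_z=\nabla\times(v^\theta e_\theta)$, we have
$$\Big|\int J(\omega^r\partial_r+\omega^z\partial_z)U\,dx\Big|=\Big|\int v^\theta e_\theta\cdot(\nabla J\times\nabla U)\,dx\Big|\le\|\nabla J\|\,\|v^\theta\nabla U\|.$$
Multiply the first equation in \eqref{JO} by $J$, and use $\nabla\cdot b=0$ and \eqref{IBP}. This yields
\begin{equation}\label{EJ}
\frac d{dt}\|J\|^2+\|\nabla J\|^2\le\bar a^2\|v^\theta\nabla U\|^2.
\end{equation}

Next multiply the second equation by $\Omega$. Note that $\int_{r\ge1/2}(J^2+\Omega^2)dx\le4Y^2$. By Lemma \ref{lemD}, the Cauchy-Schwarz inequality, \eqref{MP} and \eqref{F1},
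\begin{align*}
\frac12\frac d{dt}\|\Omega\|^2+\|\nabla\Omega\|^2+\D
&\le\sqrt\lambda\,\big(\|\nabla J\|^2+4Y^2\big)^{\frac12}\big(\|\nabla\Omega\|^2+4Y^2\big)^{\frac12}\\
&\le\frac12\|\nabla\Omega\|^2+\frac\lambda2\|\nabla J\|^2+2(1+\lambda)Y^2.
\end{align*}
Adding twice this inequality to $\lambda$ times \eqref{EJ} gives \eqref{E}.
\end{proof}

It is known that a bound on $J$ and $\Omega$ implies regularity. We need the resulting bound on $Y$ to be polynomial.

\begin{lem}\label{lemY}
Suppose that $\|J\|^2+\|\Omega\|^2\le A$ on $[t_0,t_1]\subset(0,T_*)$. Then
$$Y(t_1)\le C'\big(1+Y(t_0)^2+A^{\frac23}\big),$$
where $C'$ depends only on $\|v_0\|$.
\end{lem}

\begin{proof}
The angular vorticity solves
$$\partial_t\omega^\theta+a\,b\cdot\nabla\omega^\theta=\Big(\Delta-\frac1{r^2}\Big)\omega^\theta+aU\omega^\theta-2av^\theta J+\partial_r\M v^z.$$
We have $\omega^\theta e_\theta=\nabla\times b$ and $\nabla\cdot b=0$, so
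$$\int\omega^\theta\,\partial_r\M v^z\,dx=-\int\nabla v^z\cdot\nabla\M v^z\,dx\le0.$$
By \eqref{BS} and the Sobolev inequality,
\begin{align*}
\frac12\frac d{dt}\|\omega^\theta\|^2+\|\nabla\omega^\theta\|^2
&\le\big(\|U\|_{L^6}\|\omega^\theta\|+2\|v^\theta\|_{L^6}\|J\|\big)\|\omega^\theta\|_{L^3}\\
&\le CA^{\frac12}Y^{\frac32}\|\nabla\omega^\theta\|^{\frac12}\le\|\nabla\omega^\theta\|^2+CA^{\frac23}Y^2.
\end{align*}
Together with \eqref{EN}, this shows that on $[t_0,t_1]$,
$$\|\nabla b\|^2=\|\omega^\theta\|^2\le B:=Y(t_0)^2+CA^{\frac23}\|v_0\|^2.$$

We turn to the full vorticity. With $\tilde\omega=\omega^re_r+\omega^ze_z$, one has
$$(\omega\cdot\nabla v)\cdot\omega=U(\omega^\theta)^2-2\frac{v^\theta}{r}\omega^r\omega^\theta+(\tilde\omega\cdot\nabla b)\cdot\tilde\omega.$$
Each term is bounded by $C|\nabla b||\nabla v|^2$. The hyperviscosity again has a good sign. Hence
$$\frac12\frac d{dt}Y^2+\|\nabla\omega\|^2\le CB^{\frac12}\|\nabla v\|_{L^4}^2\le CB^{\frac12}Y^{\frac12}\|\nabla\omega\|^{\frac32}\le\|\nabla\omega\|^2+CB^2Y^2.$$
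Using \eqref{EN} once more, we get $Y(t_1)^2\le Y(t_0)^2+CB^2\|v_0\|^2$. This proves the lemma.
\end{proof}

We close this section by deducing the corollary from Theorem \ref{thm1}.

\begin{proof}[Proof of Corollary \ref{cor}]
In the two cases, $g(k)=\sqrt\kappa\,k^{\beta-1}$ and $g(k)=\sqrt\kappa\,\ln^{q/2}(e+k)$ respectively. Both functions are nondecreasing and satisfy $g(k)/(\ln k)^3\to\infty$. So \eqref{C1} holds for all admissible data.
\end{proof}

\section{Hyperviscosity in the Axial Velocity}

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $a=\bar a=1$. By \eqref{C1} we may fix $m>\|\Gamma_0\|_{L^\infty}$ such that
\begin{equation}\label{g}
g(k)\ge C_*m^2(\ln k)^3\quad\text{for all large }k.
\end{equation}
Fix also $t_0\in(0,T_*)$. We claim that $Y<K$ on $[t_0,T_*)$ if $K$ is large enough. The theorem follows from this claim, \eqref{EN} and the local theory.

Suppose that $K>Y(t_0)$ and that $Y$ reaches the value $K$ after $t_0$. Let $t_1$ be the first time at which it does. On $[t_0,t_1]$ we apply Lemmas \ref{lemFBC} and \ref{lemE}, with $\delta$ and $N$ as in \eqref{dN} and $\lambda=4C_1^2m^2N^4$. The task is to bound $\|v^\theta\nabla U\|$.

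Near the axis, \eqref{F3} and \eqref{BS} give
\begin{equation}\label{3a}
\int_{r\le\delta}|v^\theta\nabla U|^2dx\le CK^{-1}\|\nabla\Omega\|^2.
\end{equation}
In the remaining region we split according to the frequency in $z$. Let
$$R=K^{\frac14},\qquad U^\flat=\mathbf 1_{\{|\partial_z|\le R\}}U,\qquad U^\sharp=U-U^\flat.$$
Let $W$ be either $U^\flat$ or $U^\sharp$. By Plancherel's theorem in $z$,
$$\int_{r\ge\frac12}|\partial_zW|^2dx\le\int_{r\ge\frac12}|\partial_zU|^2dx\le4Y^2.$$
We use $|v^\theta|\le m/r$ for the derivative $\partial_rW$, and \eqref{F2} for the derivative $\partial_zW$. This gives
\begin{equation}\label{3b}
\int_{r\ge\delta}|v^\theta\nabla W|^2dx\le Cm^2N^2\Big(\Big\|\frac{\partial_rW}{r}\Big\|^2+\|\partial_r\partial_zW\|^2+Y^2\Big).
\end{equation}

For the high frequencies, the monotonicity of $g$ implies
\begin{equation}\label{3c}
\Big\|\frac{\partial_rU^\sharp}{r}\Big\|^2+\|\partial_r\partial_zU^\sharp\|^2\le g(R)^{-2}\D.
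\end{equation}

For the low frequencies, note that the cutoff in $z$ preserves axial symmetry and incompressibility. So \eqref{BS} applies to the truncated velocity and gives $\|\nabla^2U^\flat\|\le CR\|\Omega\|$. Moreover, integration by parts in $r$ yields
$$\|\Omega\|^2=-\int\omega^\theta\,\partial_r\Omega\,dx\le Y\|\nabla\Omega\|.$$
By \eqref{PW}, we conclude that
\begin{equation}\label{3d}
\Big\|\frac{\partial_rU^\flat}{r}\Big\|^2+\|\partial_r\partial_zU^\flat\|^2\le CR^2Y\|\nabla\Omega\|.
\end{equation}

Inserting \eqref{3a}--\eqref{3d} into \eqref{E}, we arrive at
\begin{align*}
\frac{d\mathcal E}{dt}+\|\nabla\Omega\|^2+2\D\le{}&\frac{Cm^2N^4}{K}\|\nabla\Omega\|^2+\frac{Cm^4N^6}{g(R)^2}\D\\
&+Cm^4N^6R^2Y\|\nabla\Omega\|+C'N^6Y^2.
\end{align*}
Since $N=16\ln R$, \eqref{g} shows that the coefficient of $\D$ on the right is at most $CC_*^{-2}$ for large $K$. We fix $C_*$ so that this number is at most $2$. For large $K$, the coefficient of $\|\nabla\Omega\|^2$ on the right is at most $\frac12$. Young's inequality and $R^4=K$ then give
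$$\frac{d\mathcal E}{dt}\le C'N^{12}KY^2\quad\text{on }[t_0,t_1].$$

We have $\mathcal E(t_0)\le C'N^4$, because $t_0$ does not depend on $K$. Also $\lambda\ge1$ for large $K$. Integrating in time and using \eqref{EN}, we obtain
$$\|J\|^2+\|\Omega\|^2\le C'N^{12}K\quad\text{on }[t_0,t_1].$$
Lemma \ref{lemY} now gives
$$K=Y(t_1)\le C'(\ln K)^8K^{\frac23},$$
with $C'$ independent of $K$ and $t_1$. This is impossible for large $K$, and the claim follows.
\end{proof}

\begin{rem}
The same proof applies if the hyperviscosity acts on both meridional components, that is, if $(\M v^z)e_z$ is replaced by $\M b$. The last term in \eqref{JO} becomes $-\M\Omega$. It produces the dissipation $\|G\partial_z\Omega\|^2$, which dominates a constant multiple of $\D$ by \eqref{BS} and \eqref{PW}.
\end{rem}

\section{Ladyzhenskaya's Equations with Slowly Growing Viscosity}

\begin{proof}[Proof of Theorem \ref{thm2}]
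We work with \eqref{U}, where $\M=0$ and $a=1/\Phi(Y)$. It is enough to show that $Y$ is bounded on $[0,T_*)$. Indeed, in that case $T_*=\infty$ and $a$ is bounded away from zero. The time variable $\int_0^ta\,ds$ of \eqref{LNS} then ranges over all of $[0,\infty)$.

By \eqref{C2} we may fix $m>\|\Gamma_0\|_{L^\infty}$ such that
$$\Phi(s)\ge C_*m(\ln s)^{\frac54}\quad\text{for all large }s.$$
Let $M>Y(0)$ be large and put $K=M^5$. Suppose that $Y$ reaches the value $K$. Let $t_2$ be the first time at which it does, and let $t_1$ be the last time before $t_2$ at which $Y=M$. On $[t_1,t_2]$ we then have
\begin{equation}\label{4a}
M\le Y\le K,\qquad a\le\bar a:=\frac1{C_*m(\ln M)^{5/4}}.
\end{equation}

We first find a starting time at which $J$ and $\Omega$ are controlled by a power of $M$. Since $a\le1$, the standard enstrophy estimate gives
$$\frac d{dt}Y^2+\|\nabla\omega\|^2\le CY^6.$$
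So there is an absolute $c>0$ such that, with $\tau=cM^{-4}$,
$$Y\le2M\quad\text{on }[t_1,t_1+\tau],\qquad \int_{t_1}^{t_1+\tau}\|\nabla\omega\|^2dt\le CM^2.$$
In particular $t_1+\tau<t_2$. By \eqref{PW}, there is $t_0\in(t_1,t_1+\tau)$ such that
\begin{equation}\label{4b}
Y(t_0)\le2M,\qquad \|J(t_0)\|^2+\|\Omega(t_0)\|^2\le CM^6.
\end{equation}

Next we estimate the stretching term on $[t_0,t_2]$. Let $\delta$ and $N=20\ln M$ be as in \eqref{dN}. We use \eqref{F3} where $r\le\delta$, and $|v^\theta|\le m/r$ elsewhere:
\begin{align*}
\|v^\theta\nabla U\|^2\le{}&CK^{-1}\|\nabla^2U\|^2+m^2\Big\|\frac{\partial_rU}{r}\Big\|^2\\
&+2\pi m^2\int_\delta^1\Big(\int_{\mathbb R}|\partial_zU|^2dz\Big)\frac{dr}{r}+m^2\int_{r\ge1}|\partial_zU|^2dx.
\end{align*}
By Lemma \ref{lemU} and \eqref{PW}, it follows that for large $M$,
\begin{equation}\label{4c}
\|v^\theta\nabla U\|^2\le Cm^2N\|\nabla\Omega\|^2+m^2Y^2.
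\end{equation}

We apply Lemma \ref{lemE} with the constant $\bar a$ from \eqref{4a}. Then $\lambda$ is an absolute multiple of $C_*^{-2}N^{3/2}$, so that $1\le\lambda\le N^2$ for large $M$. After \eqref{4c} is inserted into \eqref{E}, the coefficient of $\|\nabla\Omega\|^2$ on the right is
$$C\lambda\bar a^2m^2N\le C\bar a^4m^4N^5\le CC_*^{-4}.$$
We fix $C_*$ so that this number is at most $1$. We are left with
$$\frac{d\mathcal E}{dt}\le C'N^2Y^2\quad\text{on }[t_0,t_2].$$
Integrating in time, and using \eqref{EN} and \eqref{4b}, we get
$$\|J\|^2+\|\Omega\|^2\le C'N^2M^6\quad\text{on }[t_0,t_2].$$
Lemma \ref{lemY} therefore gives
$$M^5=Y(t_2)\le C'(\ln M)^{\frac43}M^4,$$
with $C'$ independent of $M$. This fails for large $M$. Hence $Y<M^5$ on $[0,T_*)$ for such $M$, and the proof is complete.
\end{proof}

\end{document}
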